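# The Fréchet distance between imprecise curves: approximation schemes and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imprecise curve is a sequence of convex regions, each containing one unknown vertex. We study the smallest continuous Fréchet distance that is consistent with such data. If one of the two curves is precise, we give a fully polynomial approximation scheme in every fixed dimension, with no assumption on the size or separation of the regions. For fixed accuracy its running time is nearly proportional to the product of the two curve complexities. For balls we also give a polynomial approximation scheme when the dimension is part of the input. We show that the exact problem is NP-hard for disjoint unit discs. If both curves are imprecise, no finite approximation factor is possible, even for unit discs in the plane, unless P=NP.

## 1 Introduction

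Shapes that are compared in practice come from measurements, so their points are known only up to some error. The distance between two such shapes is an interval of possible values. Its lower end tells us how similar the true shapes could be.

Knauer, Löffler, Scherfenberg and Wolle [12] studied this *tight lower bound* for the directed Hausdorff distance between point sets. They proved that it is NP-hard to approximate within any factor below 3, even if one set is precise and the other consists of disjoint unit discs. They asked what happens for other similarity measures, and when both shapes are imprecise.

For curves, the standard measure is the *Fréchet distance*, which also respects the order of the points. In this paper we determine how well its tight lower bound can be approximated. The answer lies at one extreme when a single curve is imprecise, and at the other when both are.

### 1.1 Related Work

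Alt and Godau [2] compute the Fréchet distance between precise curves with $m$ and $n$ vertices in $O(mn\log(mn))$ time. Under the Strong Exponential Time Hypothesis (SETH), no 1.001-approximation in the plane runs in $O((mn)^{1-\gamma})$ time for any $\gamma>0$ [4].

For imprecise curves, the lower bound can be computed in polynomial time for the *discrete* Fréchet distance in fixed dimension [1], and for the continuous distance on the line [6].

The closest work is that of Buchin, Fan, Löffler, Popov, Raichel and Roeloffzen [5]. They prove that the continuous lower bound is NP-hard when the regions are segments, and leave the case of discs open. With one precise curve, they give an approximation scheme for inputs where the region diameters exceed the answer by at most a polynomial factor. They also give a 3-approximate decision procedure for separated regions.

We use several known ideas. Forcing an edge through a point by a zigzag, and so encoding sums, comes from Buchin, Driemel and Speckmann [7]; see also [5]. Exponential grids for Fréchet problems are used by Driemel and Har-Peled [9]. Cheng and Huang [8] discretise freely placed vertices for curve simplification. The averaging in Section 4.3 is in the spirit of the shifting technique [11].

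### 1.2 Contribution

Table 1 lists our results. Precise curves are a special case, so by [4] the dependence on $m$ and $n$ in the second row is optimal up to subpolynomial factors, for $d\ge 2$ and under SETH.

| setting | previously [5] | this paper |
|---|---|---|
| $F_{\min}(\tilde P,Q)$, exact, discs | open | NP-hard for disjoint unit discs |
| $F_{\min}(\tilde P,Q)$, convex regions, fixed $d$ | approximable for small or separated regions | $(1+\varepsilon)$-APX in $\tilde O(mn/\varepsilon^{2d+3})$ |
| $F_{\min}(\tilde P,Q)$, balls, arbitrary $d$ | | $(1+\varepsilon)$-APX in polynomial time for fixed $\varepsilon$ |
| $F_{\min}(\tilde P,\tilde Q)$ | NP-hard for segments | no finite factor for unit discs, unless P=NP |

**Table 1.** $Q$ is precise, and $\tilde P$ and $\tilde Q$ are imprecise. The notation $\tilde O$ hides factors polynomial in $\log(mn/\varepsilon)$ and in the bit length $L$ of a single input number.

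Section 2 contains the geometric lemma behind both algorithms. Section 3 presents one reduction that gives both hardness results, and Section 4 presents the algorithms. Two proofs are placed in the appendix.

### 1.3 Preliminaries

A curve $Q=\langle q_1,\dots,q_n\rangle$ in $\mathbb R^d$ is parametrised by $Q(j+t)=(1-t)q_j+tq_{j+1}$ for $t\in[0,1]$. We write $Q[\tau,\tau']$ for a subcurve. The Fréchet distance $F(P,Q)$ is the minimum, over simultaneous continuous monotone traversals of $P$ and $Q$, of the largest distance between the two current points.

The distance $F$ satisfies the triangle inequality. For two segments it is the larger of the two distances between corresponding endpoints. In particular, moving each vertex of a curve by at most $\gamma$ changes its distance to any other curve by at most $\gamma$.

An imprecise curve $\tilde P=\langle\tilde p_1,\dots,\tilde p_m\rangle$, with $m\ge2$, is a sequence of non-empty compact convex sets. Each is given by $O(1)$ polynomial inequalities of degree $O(1)$, and all input numbers are rationals of at most $L$ bits. As in [12], $P\Subset\tilde P$ means that $p_i\in\tilde p_i$ for all $i$. We define

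$$F_{\min}(\tilde P,Q)=\min_{P\Subset\tilde P}F(P,Q),\qquad F_{\min}(\tilde P,\tilde Q)=\min_{P\Subset\tilde P,\ Q\Subset\tilde Q}F(P,Q).$$

For $\tau\le\tau'$ let $w(x,\tau;x',\tau')=F(\langle x,x'\rangle,Q[\tau,\tau'])$. A *$\delta$-placement* consists of a realisation $P\Subset\tilde P$ and parameters $1=\tau_1\le\dots\le\tau_m=n$ such that $w(p_i,\tau_i;p_{i+1},\tau_{i+1})\le\delta$ for all $i<m$. One exists if and only if $F_{\min}(\tilde P,Q)\le\delta$. We call $x-Q(\tau)$ the *offset* of $(x,\tau)$.

We rely on two published results.

**Fact 1** (quantifier elimination, [3, Ch. 14]). *Let a set of reals be defined by a first-order formula with $O(1)$ variables and $O(1)$ polynomials of degree $O(1)$, whose coefficients have $O(L)$ bits. Then it is a union of $O(1)$ intervals. Their finite endpoints are algebraic of degree $O(1)$ and can be computed in $L^{O(1)}$ time. Each is zero or has absolute value between $2^{-O(L)}$ and $2^{O(L)}$.*

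**Fact 2** ([9]). *For fixed $d$ and $\eta\in(0,1)$, a curve $Q$ can be preprocessed in $O(n\eta^{-2d}\log^2(1/\eta)\log^2n)$ time so that any value $w=w(x,\tau;x',\tau')$ can be approximated, by a number in $[w,(1+\eta)w]$, in $O(\eta^{-2}\log n\log\log n)$ time.*

## 2 Sliding a vertex along an edge

A region may be exponentially larger than the distance $\delta$ we are testing, so we cannot cover it by a grid of width $\varepsilon\delta$. However, a vertex that is far from the ends of its edge of $Q$ can slide a long way along that edge with little effect, provided that it keeps its offset.

Fix $\delta>0$ and a power of two $\eta\le1/64$. Let $D$ be an upper bound on the diameter of $Q$, and set
$$H=\left\lceil\log_2\frac{D+4\delta}{\eta\delta}\right\rceil .$$
We divide $[0,1]$ into $O(H/\eta)$ closed *pieces*. The first is $[0,2^{-H}]$. For $a=1,\dots,H-1$ we cut $[2^{-a-1},2^{-a}]$ into $1/\eta$ equal pieces. We divide $[1/2,1]$ symmetrically. Two numbers $t,\hat t$ in one piece then satisfy
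$$|t-\hat t|\le2^{-H}\qquad\text{or}\qquad|t-\hat t|\le\eta\min(t,1-t).$$
Every edge of $Q$ is divided into pieces in this way.

**Lemma 1.** *Let $\tau=j+t$ and $\tau'\ge j+1$, and let $r=w(x,\tau;x',\tau')\le2\delta$. Let $\hat\tau=j+\hat t$, with $t$ and $\hat t$ in one piece. If the offsets of $(x,\tau)$ and $(\hat x,\hat\tau)$ differ by at most $\eta\delta$, then*
$$w(\hat x,\hat\tau;x',\tau')\le r+9\eta\delta .$$
*The symmetric statement holds for the other endpoint.*

*Proof.* Suppose that $|t-\hat t|\le2^{-H}$. Then the first vertex of the subcurve moves by at most $\eta\delta$, and the first vertex of the segment by at most $2\eta\delta$. The claim follows.

Otherwise $\lambda=(\hat t-t)/(1-t)$ satisfies $|\lambda|\le\eta$. Let $z$ be a point of the segment $xx'$ that is matched to $q_{j+1}$. The vectors $v=x-Q(\tau)$ and $v'=z-q_{j+1}$ have length at most $r$. Consider
$$y=x+\lambda(z-x)=Q(\hat\tau)+v+\lambda(v'-v).$$
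Since $\lambda<1$, the segment $yx'$ contains $z$. Match $yz$ linearly to $Q[\hat\tau,j+1]$, and keep the old matching on $zx'$. This gives $w(y,\hat\tau;x',\tau')\le(1+2\eta)r$. Finally $\|\hat x-y\|\le\eta\delta+2\eta r$, so the total increase is at most $4\eta r+\eta\delta\le9\eta\delta$. □

## 3 Hardness results for tight lower bounds

We reduce from the NP-complete problem PARTITION: given positive integers $a_1,\dots,a_N$ with sum $A$, decide whether there are signs with $\sum_i\pm a_i=0$. Set
$$\rho=\frac1{100NA},\qquad\lambda=\frac{\rho}{2A},\qquad u=\left(\tfrac5{13},\tfrac{12}{13}\right).$$
Note that $\|u\|=1$. A *forward pinch* at a point $g$ is the pair of consecutive vertices $\langle g+u,g-u\rangle$. A *backward pinch* is the pair $\langle g-u,g+u\rangle$.

**Lemma 2.** *Let the segment $xx'$ have Fréchet distance at most 1 from a curve containing a forward pinch at $g$. If $(x'-x)\cdot u>0$, then the segment contains $g$. The same holds for a backward pinch if $(x'-x)\cdot u<0$.*

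*Proof.* Let $y$ and $y'$ be the points matched, in this order, to $g+u$ and $g-u$. Then $(y-g)\cdot u\ge0$, with equality only if $y=g$, and $(y'-g)\cdot u\le0$. The scalar product with $u$ increases along the segment, so $y=g$. The backward case is symmetric. □

For each $i$ let $g_i^\pm=(8i,\pm\lambda a_i/2)$. We define two *blocks*, each containing a backward pinch:
$$B_i^\pm=\left\langle\,(8i+\tfrac34,0),\ \ g_i^\pm-u,\ \ g_i^\pm+u,\ \ (8i-\tfrac34,0)\,\right\rangle .$$
The curve $Q$ consists of the following vertices, in order.

1. The point $(0,0)$, and forward pinches at $(2,0)$ and $(4,0)$.
2. For $i=1,\dots,N$: the block $B_i^+$, the block $B_i^-$, and a forward pinch at $(8i+4,0)$.
3. A forward pinch at $(8N+6,0)$, and the point $(8N+8,0)$.

The imprecise curve $\tilde P=\langle\tilde s,\tilde r_1,\tilde l_1,\dots,\tilde r_N,\tilde l_N,\tilde s'\rangle$ consists of pairwise disjoint unit discs. The discs $\tilde s$ and $\tilde s'$ are centred at the endpoints of $Q$. The disc $\tilde r_i$ is centred at $(8i+\frac{11}4-\rho,0)$, and $\tilde l_i$ at $(8i-\frac{11}4+\rho,0)$. Finally, $\tilde Q$ consists of the unit discs centred at the vertices of $Q$.

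Near $x=8i$, a realisation of $\tilde P$ moves backwards once, whereas $Q$ has two blocks. The backward edge must take one of the blocks, which forces it through $g_i^+$ or $g_i^-$. A neighbouring forward edge can absorb the other block. In this way the heights of the vertices record a signed sum of the $a_i$. Appendix A turns this into a proof of the following theorem.

**Theorem 1.** *In the plane, the following hold.*

1. *It is NP-hard to decide whether $F_{\min}(\tilde P,Q)\le1$, even if $\tilde P$ consists of pairwise disjoint unit discs.*
2. *It is NP-hard to decide whether $F_{\min}(\tilde P,\tilde Q)=0$, even if all regions are unit discs. Hence $F_{\min}(\tilde P,\tilde Q)$ cannot be approximated in polynomial time within any finite factor, unless P=NP.*

## 4 Algorithms for tight lower bounds

From now on $Q$ is precise. We delete its repeated vertices, and the vertices at which it continues in the same direction. This changes no Fréchet distance. If a single point remains, we place each $p_i$ as close to it as possible. So assume $n\ge2$.

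A *decider* receives $\delta$, and either returns a $(1+49\eta)\delta$-placement or correctly reports that $F_{\min}(\tilde P,Q)>\delta$. We describe one decider for fixed dimension and one for arbitrary dimension. Afterwards we deal with very small distances and search for $\delta$.

### 4.1 Subalgorithm HUBS

Let $d$ be fixed, and take a grid of side length $\eta\delta/d$. Its cubes have diameter at most $\eta\delta$.

A *class* $c=(j,I,V)$ consists of an edge $j$ of $Q$, a piece $I$, and a grid cube $V$ that meets the ball of radius $\delta$ around the origin. Its *members* are the pairs $(x,\tau)$ with $\tau\in j+I$ and offset in $V$. Its *proxy* $(x_c,\tau_c)$ is the member given by the centres of $I$ and $V$. There are $O(nH\eta^{-d-1})$ classes.

We need to know which pairs of classes on different edges can be connected by an edge of $P$. There may be quadratically many such pairs, so we represent them by complete bipartite graphs, which we call *hubs*. The idea is to cut a segment near a vertex of $Q$, test the two halves separately, and check that their directions agree.

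Let $\mu\in\{2,\dots,n-1\}$, and let $2^b$ be the largest power of two dividing $\mu$. The edges $\mu-2^b,\dots,\mu-1$ are *left* of $\mu$, and the edges $\mu,\dots,\mu+2^b-1$ are *right* of $\mu$. Every edge is left or right of $O(\log n)$ indices. Any two edges $j<j'$ are left and right of a common $\mu$: take the index in $(j,j']$ that is divisible by the largest power of two.

Let $z$ be a grid point within distance $2\delta$ of $q_\mu$. A class $c$ left of $\mu$ is *admissible* for $(\mu,z)$ if Fact 2 returns at most $(1+21\eta)\delta$ for $w(x_c,\tau_c;z,\mu)$. For a class right of $\mu$ we use $w(z,\mu;x_c,\tau_c)$. Write $x_c-z=\alpha_cu_c$, where $\alpha_c\ge0$ and $u_c$ is a unit vector.

A hub is specified by $\mu$, $z$, a scale $R=2^a\eta\delta$ with $a\in\{0,\dots,H\}$, a grid point $k$, and a choice of *short side*, left or right. It contains

- the admissible left classes with $\|Ru_c-k\|\le5\eta\delta$, and
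- the admissible right classes with $\|Ru_c+k\|\le5\eta\delta$,

except that classes on the short side must also satisfy $\alpha_c\le R$. We say that $c$ is *joined* to $c'$ if some hub contains $c$ on the left and $c'$ on the right.

**Lemma 3.** *Let $c$ and $c'$ be classes on edges $j<j'$.*

1. *If $w\le\delta$ for some member of $c$ and some member of $c'$, then $c$ is joined to $c'$.*
2. *If $c$ is joined to $c'$, then $w\le(1+49\eta)\delta$ for all members of $c$ and $c'$.*

*The hubs have total size $O(nH^2\eta^{-2d-1}\log n)$ and can be built with $n\eta^{-2d-3}(H\log n)^{O(1)}$ operations.*

*Proof.* (1) Two applications of Lemma 1 give $w\le(1+18\eta)\delta$ for the proxies. Choose $\mu$ with $j$ left and $j'$ right of it. Let $z^*$ be a point of $x_cx_{c'}$ that is matched to $q_\mu$, and let $z$ be a grid point within $\eta\delta$ of $z^*$. Then $\|z-q_\mu\|\le2\delta$, and both halves have $w\le(1+19\eta)\delta$. Since $(1+\eta)(1+19\eta)\le1+21\eta$, both classes are admissible.

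Let $\alpha=\min(\alpha_c,\alpha_{c'})$. For some $s\in[0,1]$ we have $z^*-z=(1-s)\alpha_cu_c+s\alpha_{c'}u_{c'}$. Taking the scalar product with $u_c+u_{c'}$ shows that
$$\tfrac12\,\alpha\,\|u_c+u_{c'}\|\le\|z^*-z\|\le\eta\delta .$$
Let $R$ be the smallest scale with $\alpha\le R$. It exists because $\alpha\le D+4\delta$. Either $R=\eta\delta$ or $R<2\alpha$, and in both cases $R\|u_c+u_{c'}\|\le4\eta\delta$. Let $k$ be a grid point within $\eta\delta$ of $Ru_c$, and let the short side be one that attains $\alpha$. This hub contains both classes.

(2) In a common hub we have $R\|u_c+u_{c'}\|\le10\eta\delta$ and $\min(\alpha_c,\alpha_{c'})\le R$. If $\alpha_c=\alpha_{c'}=0$, the segment $x_cx_{c'}$ contains $z$. Otherwise it contains
$$z+\frac{\alpha_c\alpha_{c'}}{\alpha_c+\alpha_{c'}}(u_c+u_{c'}),$$
which is within $10\eta\delta$ of $z$. So the segment has Fréchet distance at most $10\eta\delta$ from $\langle x_c,z,x_{c'}\rangle$. Admissibility now gives $w\le(1+31\eta)\delta$ for the proxies. Two applications of Lemma 1 give the bound for arbitrary members.

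For the size, each class is considered for $O(\log n)$ indices $\mu$, $O(\eta^{-d})$ points $z$, $O(H)$ scales and $O(1)$ points $k$. We make one query per triple $(c,\mu,z)$, list all memberships, and sort them by hub. □

### 4.2 Algorithm EARLIEST

Consecutive vertices that are matched to the same edge of $Q$ only need small offsets and the correct order. We treat this order exactly, so that no errors accumulate.

For a class $c=(j,I,V)$ let
$$T(i,c)=\{\tau\in j+I\mid(Q(\tau)+V)\cap\tilde p_i\ne\emptyset\}.$$
For $i=1$ we intersect this set with $\{1\}$, and for $i=m$ with $\{n\}$. It is a closed interval, and Fact 1 computes it.

We compute values $\theta(i,c)$, with $\min\emptyset=\infty$. Set $\theta(1,c)=\min T(1,c)$. For $i\ge1$ and a class $c'$ there are two cases.

1. If some class $c$ with $\theta(i,c)<\infty$ is joined to $c'$, set $\theta(i+1,c')=\min T(i+1,c')$.
2. Otherwise let $\sigma$ be the smallest $\theta(i,c)$ over the classes $c$ on the same edge as $c'$. Set $\theta(i+1,c')=\min\{\tau\in T(i+1,c')\mid\tau\ge\sigma\}$.

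If all $\theta(m,c)$ are infinite, we report $F_{\min}>\delta$. Otherwise we trace back classes $c_1,\dots,c_m$, set $\tau_i=\theta(i,c_i)$, and choose $p_i\in(Q(\tau_i)+V_i)\cap\tilde p_i$, where $V_i$ is the cube of $c_i$.

**Lemma 4.** *EARLIEST is a decider. It uses $mn\,\eta^{-2d-3}(H\log n)^{O(1)}$ operations on algebraic numbers of constant degree.*

*Proof.* Suppose that a $\delta$-placement $(p_i,\tau_i)$ exists. Let $c_i$ be a class on edge $\min(\lfloor\tau_i\rfloor,n-1)$ that has $(p_i,\tau_i)$ as a member. Then $\tau_i\in T(i,c_i)$. We show $\theta(i,c_i)\le\tau_i$ by induction; this is clear for $i=1$. If $c_i$ and $c_{i+1}$ lie on different edges, they are joined by Lemma 3. If they lie on the same edge, then $\sigma\le\tau_i\le\tau_{i+1}$. In both cases $\theta(i+1,c_{i+1})\le\tau_{i+1}$. So the algorithm returns an answer.

Conversely, the parameters that it returns are non-decreasing. A step between different edges has $w\le(1+49\eta)\delta$ by Lemma 3. A step within one edge compares two segments whose corresponding endpoints are at distance at most $(1+\eta)\delta$.

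Each round scans the hubs and the classes once. Every finite value of $\theta$ is the left endpoint of some interval $T(i,c)$, so degrees and bit lengths do not grow. □

### 4.3 Algorithm WINDOWS

Now let the regions be balls, and let $d$ be arbitrary. A grid of offsets would have exponential size. We therefore discretise only along $Q$, and find the offsets by convex programming.

A *run* consists of a range of consecutive vertices of $\tilde P$, an edge $j$ of $Q$, and two pieces, one for the first vertex and one for the last. Its variables are $\tau_h$ and $v_h\in\mathbb R^d$ for each vertex $h$ in the range. Its constraints are the following.

- The $\tau_h$ are non-decreasing and lie in $[j,j+1]$. The first and the last lie in their pieces. If they occur, $\tau_1=1$ and $\tau_m=n$.
- $\|v_h\|\le\delta$ and $Q(\tau_h)+v_h\in\tilde p_h$.

A *link* from a run on edge $j$ to the next run, on edge $j'>j$, is a non-decreasing map $\pi\colon\{j+1,\dots,j'\}\to\{0,\eta,\dots,1-\eta\}$. Let $a$ and $b$ be the points of $Q$ at the centres of the last piece of the earlier run and the first piece of the later run. Let $v$ and $v'$ be the corresponding offset variables. The link has non-decreasing variables $s_k\in[\pi(k),\pi(k)+\eta]$ for $j<k\le j'$, with the constraints
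$$\big\|(1-s_k)a+s_kb+(1-\pi(k))v+\pi(k)v'-q_k\big\|\le(1+20\eta)\delta.\tag{1}$$
All these constraints are convex, because the offsets in (1) are multiplied by constants.

A *plan* is a sequence of runs and links whose ranges partition $1,\dots,m$ in order. A *window* consists of at most $W=1/\eta$ consecutive runs and the links between them. For a window, we minimise the largest violation of the norm and ball constraints, subject to the linear ones. The ellipsoid method [10] does this in polynomial time up to an additive error of $\eta\delta$. The window is *good* if the solution found has violation at most $\eta\delta$.

We search for a plan in which every window is good, by dynamic programming over the last $W$ runs and their links. If there is none, we report $F_{\min}>\delta$.

Otherwise let the plan have $r$ runs. Consider the windows $\{g,\dots,g+W-1\}\cap\{1,\dots,r\}$ for $2-W\le g\le r$, counted with multiplicity. Each run lies in exactly $W$ of them, and each link in exactly $W-1$. We give every variable its average value over the windows that contain it. We return the $\tau_h$, and the points $p_h\in\tilde p_h$ closest to $Q(\tau_h)+v_h$.

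**Lemma 5.** *WINDOWS is a decider. It solves $(mnH/\eta)^{O(1/\eta^2)}$ convex programs of polynomial size.*

*Proof.* Given a $\delta$-placement, group its vertices into runs by their edges. By Lemma 1, the segment from $a+v$ to $b+v'$ is within $(1+18\eta)\delta$ of the subcurve from $a$ to $b$. Let $s_k$ be the parameter of the segment that is matched to $q_k$, and let $\pi(k)$ be the largest allowed value not exceeding $s_k$. Replacing $s_k$ by $\pi(k)$ in the coefficients of $v$ and $v'$ costs at most $2\eta\delta$. Hence (1) holds, and every window of this plan is good.

Conversely, consider the averages. By convexity, the linear constraints hold exactly, and the other constraints of each run hold up to $\eta\delta$. Also, (1) holds up to $\eta\delta$ if $v$ and $v'$ are averaged only over the $W-1$ windows of the link. These averages differ from the ones we use by at most $2(1+\eta)\delta/W\le3\eta\delta$. Replacing $\pi(k)$ by $s_k$ costs at most another $3\eta\delta$.

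So the segment from $a+v$ to $b+v'$ is within $(1+27\eta)\delta$ of its subcurve. Moving both ends to their actual parameters adds at most $18\eta\delta$, by Lemma 1. Segments within a run have $w\le(1+\eta)\delta$. Moving the vertices into their balls adds at most $\eta\delta$. The result is a $(1+46\eta)\delta$-placement.

There are $O(m^2nH^2/\eta^2)$ runs, and at most $(n+1)^{1/\eta}$ links between two runs. This bounds the number of windows. □

### 4.4 Subalgorithm SNAP

To search for $\delta$ we need a lower limit. The problem has $md$ variables, so general algebraic bounds would be doubly exponentially small. The following lemma, proved in Appendix B, avoids this. For balls in arbitrary dimension, read $L$ as the total input size, here and below.

**Lemma 6.** *There is a constant $C$ such that, with $\delta_0=2^{-CL}$, we have $F_{\min}(\tilde P,Q)\le1/\delta_0$, and every $2\delta_0$-placement can be turned into a $0$-placement in $\tilde O(m+n)$ time.*

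### 4.5 Putting the algorithms together

Given $\varepsilon\in(0,1]$, let $\eta$ be the largest power of two with $\eta\le\varepsilon/64$. We first run the decider with $\delta_0$. If it returns a placement, SNAP produces an optimal one.

Otherwise we perform a binary search on the numbers $(1+k\eta)2^e$ in $[\delta_0,1/\delta_0]$, where $k$ and $e$ are integers and $0\le k<1/\eta$. We maintain a lower value at which the decider fails and an upper value at which it succeeds. After $O(\log(L/\eta))$ calls the two values are consecutive, so their ratio is at most $1+\eta$. The realisation found at the upper value satisfies
$$F(P,Q)\le(1+49\eta)(1+\eta)\,F_{\min}(\tilde P,Q)\le(1+\varepsilon)\,F_{\min}(\tilde P,Q).$$
In every call $H=O(L+\log(1/\eta))$. Lemmas 4 and 5 therefore give the following results.

**Theorem 2.** *Let $d$ be fixed. Let $\tilde P$ be an imprecise curve with $m$ convex regions and $Q$ a precise curve with $n$ vertices in $\mathbb R^d$. For every $\varepsilon\in(0,1]$, a realisation $P\Subset\tilde P$ with $F(P,Q)\le(1+\varepsilon)F_{\min}(\tilde P,Q)$ can be computed in $\tilde O(mn/\varepsilon^{2d+3})$ time.*

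**Theorem 3.** *If the regions are balls and $d$ is part of the input, such a realisation can be computed in polynomial time for every fixed $\varepsilon>0$.*

## 5 Conclusions and Future Work

With one precise curve, the tight lower bound on the Fréchet distance is NP-hard even for disjoint unit discs. Yet in fixed dimension it can be approximated to any fixed accuracy almost as quickly as the distance between precise curves. There is thus no analogue of the factor 3 for the Hausdorff distance. With two imprecise curves, no multiplicative approximation is possible unless P=NP.

Several questions remain. The discs of $\tilde Q$ in our reduction overlap, and we do not know whether two imprecise curves are easier when each has well-separated regions. We also do not know whether Theorem 3 can be made fully polynomial. Our results do not address the tight upper bound, or matching under transformations.

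## A Proof of Theorem 1

The curves of Section 3 have $O(N)$ vertices, with coordinates of $O(\log(NA))$ bits. Every $Q'\Subset\tilde Q$ satisfies $F(Q',Q)\le1$. Hence $F_{\min}(\tilde P,\tilde Q)=0$ implies $F_{\min}(\tilde P,Q)\le1$, and both parts of the theorem follow from the next two claims. We write $\xi_i$ and $\zeta_i$ for the heights of the vertices $r_i$ and $l_i$.

*Claim (1).* If there is a partition, then $F_{\min}(\tilde P,\tilde Q)=0$.

*Proof.* Let $b_i=\pm\lambda a_i/2$ according to the partition, and let $g_i=(8i,b_i)$. Place $s$ and $s'$ at the centres of their discs. Give $r_i$ and $l_i$ the abscissae $8i+(\frac74-\frac\rho2)$ and $8i-(\frac74-\frac\rho2)$, and the heights
$$\xi_i=-2\sum_{h<i}b_h,\qquad\zeta_i=2\sum_{h\le i}b_h .$$
These heights are at most $\lambda A=\rho/2$ in absolute value, so we obtain a realisation $P$. The edge $r_il_i$ contains $g_i$, and the edge $l_ir_{i+1}$ contains $(8i+4,0)$. Since $\xi_1=\zeta_N=0$, the first and last edges lie on the $x$-axis.

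We now move every vertex of $Q$ to a point of $P$. The endpoints stay where they are. Both vertices of each forward pinch move to its centre. The four vertices of the block with pinch at $g_i$ move to $r_i,g_i,g_i,l_i$.

The other block of index $i$ moves to the edge entering $r_i$ if it is $B_i^+$, and to the edge leaving $l_i$ if it is $B_i^-$. Its first two vertices go to the point of that edge with abscissa $8i-\frac18$. Its last two go to the point with abscissa $8i+\frac18$. Its outer vertices move by at most $\frac78+\rho$. Its pinch vertices move by at most $\|u-(\frac18,0)\|+\rho<0.96+\rho$.

No vertex has moved by more than 1, so we obtain some $Q'\Subset\tilde Q$. The vertices of $Q'$ appear in order along $P$ and include all vertices of $P$. Thus $F(P,Q')=0$. □

*Claim (2).* If $F_{\min}(\tilde P,Q)\le1$, then there is a partition.

*Proof.* Take a 1-placement. Fix $i$, and measure abscissae from $8i$. All vertices of $Q$ before $B_i^+$ have $x<-3$, and all vertices after $B_i^-$ have $x>3$. The abscissae in between are
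$$\tfrac34,\ -\tfrac5{13},\ \tfrac5{13},\ -\tfrac34,\ \tfrac34,\ -\tfrac5{13},\ \tfrac5{13},\ -\tfrac34 .$$

The vertex $r_i$ has $x\ge\frac74-\rho$, so its matched point has $x>\frac5{13}$. Likewise, the matched point of $l_i$ has $x<-\frac5{13}$. Between these two points, $Q$ leaves the half-plane $x>\frac5{13}$. It does so only on the first edge of $B_i^+$ or $B_i^-$, and it then completes the pinch of that block before it reaches $x<-\frac5{13}$. So the subcurve matched to $r_il_i$ contains a backward pinch at $(8i,b_i)$, for some $b_i=\pm\lambda a_i/2$.

Before this pinch $Q$ has $x\le\frac34$, and after it $x\ge-\frac34$. Hence the abscissae of $r_i$ and $l_i$ have absolute values in $[\frac74-\rho,\frac74]$. These vertices lie in their discs, so $|\xi_i|,|\zeta_i|\le\sqrt{2\rho}<\frac15$. Therefore $(l_i-r_i)\cdot u<0$, and by Lemma 2 the edge $r_il_i$ contains $(8i,b_i)$.

The matched point of $r_i$ comes after all forward pinches that precede $B_i^+$. The matched point of $l_i$ comes before all forward pinches that follow $B_i^-$. Each forward edge of $P$ advances by at least 8 horizontally and changes its height by at most 2, so its scalar product with $u$ is positive.

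By Lemma 2, the edge $l_ir_{i+1}$ contains $(8i+4,0)$. The first and last edges each contain two distinct points of the $x$-axis, so $\xi_1=\zeta_N=0$.

Similar triangles now give
$$\zeta_i=b_i-\kappa_i(\xi_i-b_i),\qquad\xi_{i+1}=-\kappa_i'\zeta_i,$$
where $|\kappa_i-1|\le\rho$ and $|\kappa_i'-1|\le\rho$. In particular $|\zeta_i|\le(1+\rho)(|\xi_i|+\lambda a_i)$. So all these heights are at most $(1+\rho)^{2N}\lambda A\le2\lambda A$ in absolute value.

Consequently $\zeta_i$ differs from $2b_i-\xi_i$ by at most $3\rho\lambda A$, and $\xi_{i+1}$ differs from $-\zeta_i$ by at most $2\rho\lambda A$. Adding these errors and using $\xi_1=\zeta_N=0$ gives
$$\Big|\sum_i2b_i\Big|\le5N\rho\lambda A=\frac\lambda{20}.$$
The number $\sum_i2b_i/\lambda=\sum_i\pm a_i$ is an integer, so it is zero. □

## B Subalgorithm SNAP

We prove Lemma 6. By Fact 1, all regions and $Q$ lie within distance $2^{O(L)}$ of the origin. This gives the first assertion when $C$ is large.

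At an inner vertex of $Q$, the incoming and outgoing unit directions $e$ and $e'$ differ. By Fact 1 there is $\kappa=2^{-O(L)}$ such that $2-\|e+e'\|\ge\kappa$ at every inner vertex, and every edge has length at least $\kappa$. Set $\ell=14\delta_0/\kappa$. For large $C$ we have $\ell<\kappa/2$.

Take a $2\delta_0$-placement. We claim that each inner vertex $q_j$ is within arc length $\ell$ of some $Q(\tau_i)$. Otherwise a single edge of $P$ passes within $2\delta_0$ of $q_j-\ell e$, $q_j$ and $q_j+\ell e'$, in this order. Comparing lengths gives
$$2\ell-8\delta_0\le\ell\|e+e'\|+4\delta_0 .$$
Then $\ell\kappa\le12\delta_0$, a contradiction.

Replace $\tau_i$ by $j$ whenever it is within arc length $\ell$ of an inner vertex $q_j$. The parameters stay non-decreasing, and they now include all of $1,\dots,n$. Each $Q(\tau_i)$ is within $2\delta_0+\ell$ of $\tilde p_i$. Let $K_i=\{\tau_i\}$ if $\tau_i$ is an integer, and otherwise let $K_i$ be the parameter interval of the edge containing $\tau_i$.

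For $h\le i$ let $\gamma_{hi}$ be the smallest $\gamma\ge0$ for which there are $\tau\in K_h$ and $\tau'\in K_i$ with
$$\tau\le\tau',\qquad\operatorname{dist}(Q(\tau),\tilde p_h)\le\gamma,\qquad\operatorname{dist}(Q(\tau'),\tilde p_i)\le\gamma .$$
We have just seen that $\gamma_{hi}\le2\delta_0+\ell$.

The definition involves only two regions and at most two edges, so Fact 1 applies when we use local parameters on those edges. This is also true for balls in arbitrary dimension: for a ball with centre $o$ and radius $r$ the condition reads $\|Q(\tau)-o\|^2\le(r+\gamma)^2$, which has only the variables $\tau$ and $\gamma$. So $\gamma_{hi}$ is zero or at least $2^{-O(L)}$, with a constant that does not depend on $C$. For large $C$ it must be zero.

By convexity, each set $Z_i=\{\tau\in K_i\mid Q(\tau)\in\tilde p_i\}$ is a closed interval. We have shown that these intervals are non-empty and that $\min Z_h\le\max Z_i$ for $h\le i$. Hence
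$$\tau_i^*=\max_{h\le i}\min Z_h$$
lies in $Z_i$. The points $Q(\tau_i^*)$ form a realisation of $\tilde P$. They appear in order along $Q$ and include all its vertices, so they give a $0$-placement. Computing it requires only the $m$ intervals $Z_i$ and one scan. □
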